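# Random Sylow intersections in symmetric groups: a short counting proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaconis, Giannelli, Guralnick, Law, Navarro, Sambale and Spink proved that two random Sylow $p$-subgroups of $S_n$ intersect trivially with probability tending to 1, uniformly for odd $p$, and that this fails for $p=2$. We give a proof of about one page that uses only Sylow's theorems and elementary counting. It needs neither random generation nor the iterated wreath product structure of the Sylow subgroups. For odd $p$ it bounds the probability of a nontrivial intersection by $429/n$.

## 1. Introduction

Let $P$ be a Sylow $p$-subgroup of $S_n$, let $x\in S_n$ be uniformly random, and put
$$f(n,p)=\Pr(P\cap P^x\neq 1).$$
We reprove the main theorem of [1].

**Theorem 1** ([1, Theorem 1.1]).

*(a) $f(n,p)\to0$ as $n\to\infty$, uniformly over primes $2<p\le n$.*

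*(b) $\liminf_{n\to\infty} f(n,2)\ge 1-e^{-1/2}$.*

### Previous work

- The proof of (a) in [1] rests on a theorem of Eberhard and Garzoni [4, 5] on generating $A_n$ by two random permutations of given cycle type. A further reduction handles large $p$. The proof of (b) quotes a Poisson limit for matchings from [2] and treats even and odd $n$ separately.

- Lisi and Sabatini [8, Proposition 4.1] obtained $f(n,p)=O(1/n)$ for odd $p$ by the same route.

- Eberhard [3] proved that $f(n,2)=1-e^{-1/2}+O(1/n)$ by a first moment argument, sorting the elements of $P$ by support size. He counts these elements using the action of $P$ on a binary forest. This leads to a sum over partitions, which is estimated in two ranges, one of them with a generating function.

- Huang, Lisi, Rizzoli and Sabatini [6, Section 3] used the first moment method for all primes to show that $\sum_p f(n,p)<1$ for $n>40$. Their Lemma 3.2 says that $P$ contains at most $(p-1)^k\binom{\lfloor n/p\rfloor+k-1}{k}$ products of $k$ disjoint $p$-cycles. It is proved by a generating function recursion for iterated wreath products and two inductions on coefficients. Although (a) is not their aim, it follows from that lemma by a routine estimate. This is the most elementary earlier route that I know.

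### What is new

We also take a first moment, a method standard since Liebeck and Shalev [7], and we follow [3] in sorting by support size. In both [3] and [6], the main work lies in counting elements of $P$. Here that work is replaced by two observations.

1. The support of every element of $P$ is a union of some of $\lfloor n/p\rfloor$ fixed blocks of size $p$.
2. The elements of $P$ supported inside a given $s$-set form a $p$-subgroup of $S_s$, so there are at most $2^s$ of them.

No recursion, induction or division into ranges remains, and the first moment is bounded term by term by an exponential series. This gives the following explicit form of (a).

**Theorem 2.** *For every prime $p$ and every $n\ge1$,*
$$\mathbb E\,|P\cap P^x|\le e^{\theta},\qquad\text{where }\ \theta=\frac{n^2}{p}\Big(\frac{4e}{n}\Big)^{p}.$$
*If $p$ is odd, then $f(n,p)\le\min(\theta,\,429/n)$.*

The constant is not optimized, and the estimates of [6] are better for small $n$.

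Sections 2 and 3 contain the whole proof of Theorems 1 and 2. Section 4 is not needed for them. It shows that the same count gives the asymptotics of $f(n,p)$ and of the number of double cosets.

**Notation.** We write $g^x=x^{-1}gx$, and $\operatorname{supp} g$ for the set of points moved by $g$. Put $m=\lfloor n/p\rfloor$ and $(n)_s=n(n-1)\cdots(n-s+1)$.

## 2. Proof of Theorem 2 and Theorem 1(a)

**Lemma 3.** *Every $p$-subgroup $Q$ of $S_n$ centralizes a product $z=c_1\cdots c_m$ of $m$ disjoint $p$-cycles. The support of each element of $Q$ is a union of some of the sets $\operatorname{supp} c_i$.*

*Proof.* The centralizer of a product of $m$ disjoint $p$-cycles has order $p^m\,m!\,(n-pm)!$. Its index in $S_n$ is prime to $p$, because $p^m m!$ is the product of all multiples of $p$ in $\{1,\dots,n\}$. By Sylow's theorems, some conjugate of this centralizer contains $Q$. This gives $z$.

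Let $g\in Q$. Since $g$ commutes with $z$, it permutes the fixed points of $z$. There are fewer than $p$ of these and $g$ is a $p$-element, so $g$ fixes them all. Also $z$ preserves $\operatorname{supp} g$. Hence $\operatorname{supp} g$ is a union of nontrivial orbits of $z$. ∎

The element $z$ also appears in [1], where it is the input to the random generation theorem. Fix such a $z$ for $Q=P$, and call the $m$ sets $\operatorname{supp} c_i$ *blocks*. Let $P_k$ be the set of elements of $P$ that move exactly $pk$ points. By Lemma 3, the sets $P_0,\dots,P_m$ partition $P$.

**Step 1: counting elements.** Let $S$ be a set of $s$ points. Then $P\cap\operatorname{Sym}(S)$ is a $p$-group whose order divides $s!$, so
$$|P\cap \operatorname{Sym}(S)|\le p^{s/p+s/p^2+\cdots}=p^{s/(p-1)}\le 2^s .$$
The support of an element of $P_k$ is a union of $k$ blocks. Therefore
$$|P_k|\le 2^{pk}\binom mk\le \frac{2^{pk}m^k}{k!}.\tag{1}$$

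**Step 2: conjugating one element to another.** Let $g,h\in P_k$. If $g^x=h$, then the restriction of $x$ to a nontrivial cycle of $g$ is determined by the image of one of its points, and that image lies in $\operatorname{supp} h$.

Choose these images one cycle at a time. Each cycle uses up at least $p$ points of $\operatorname{supp} h$. So there are at most $k$ cycles, and the successive numbers of choices are at most $pk,\ p(k-1),\ \dots$. Hence there are at most $p^kk!$ possibilities for the restriction of $x$ to $\operatorname{supp} g$. Each occurs with probability $1/(n)_{pk}$.

For $1\le s\le n$ we have $(n)_s=s!\binom ns\ge (s/e)^s(n/s)^s=(n/e)^s$. Thus
$$\Pr(g^x=h)\le p^k\,k!\,(e/n)^{pk}.\tag{2}$$

**Step 3: summing.** Conjugate permutations move the same number of points. By (1), (2) and $pm^2\le n^2/p$,
$$\mathbb E\,|P\cap P^x|=\sum_{k=0}^m\ \sum_{g,h\in P_k}\Pr(g^x=h)
\le\sum_{k=0}^m\Big(\frac{2^{pk}m^k}{k!}\Big)^{2}p^k\,k!\,\Big(\frac en\Big)^{pk}
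\le\sum_{k\ge0}\frac{\theta^k}{k!}=e^\theta.\tag{3}$$

Now let $p$ be odd. A nontrivial $p$-group has at least 3 elements, so $1+2f(n,p)\le e^\theta$. If $\theta\le1$, then $e^\theta\le1+2\theta$, and so $f(n,p)\le\theta$. If $\theta>1$, this bound is trivial.

For $n\ge 11>4e$, the quantity $\theta$ decreases as $p$ increases, so
$$\theta\le\frac{(4e)^3}{3n}<\frac{429}{n}.$$
For $n\le10$ the bound $f(n,p)\le 429/n$ is trivial. This proves Theorem 2, and hence Theorem 1(a). ∎

## 3. Proof of Theorem 1(b)

The group $A=\langle c_1,\dots,c_m\rangle$ is a normal $p$-subgroup of the centralizer of $z$, and $P$ is a Sylow $p$-subgroup of that centralizer. So $A\le P$.

Let $p=2$. As in [1], we look for a common transposition. Let $W$ be the number of blocks that $x$ maps onto blocks. If $W>0$, then $c_i^x=c_l$ for some $i$ and $l$, so $P\cap P^x\ne1$.

For $j\le m$, any $j$ given blocks are all mapped onto blocks with probability $2^j(m)_j/(n)_{2j}$. Hence
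$$\mu_j:=\mathbb E\binom Wj=\binom mj\frac{2^j(m)_j}{(n)_{2j}}
=\frac1{j!}\prod_{i=0}^{j-1}\frac{2(m-i)^2}{(n-2i)(n-2i-1)},$$
while $\mu_j=0$ for $j>m$. Whatever the parity of $n$, each factor in the product is at most 1, and for fixed $i$ it tends to $1/2$. Thus
$$0\le\mu_j\le \frac1{j!},\qquad \mu_j\to\frac{2^{-j}}{j!}\quad(n\to\infty).\tag{4}$$
By inclusion–exclusion and dominated convergence,
$$1-f(n,2)\le \Pr(W=0)=\sum_{j\ge0}(-1)^j\mu_j\longrightarrow e^{-1/2}.$$
This completes the proof of Theorem 1. ∎

## 4. Further consequences of the count

The first consequence shows that the power of $n$ in $\theta$ is correct.

**Corollary 4.** *For a fixed odd prime $p$,*
$$f(n,p)=\Big(1-\frac1p+O_p(1/n)\Big)\,n^{2-p}.$$

*Proof.* Assume $n\ge p$. The support of a $p$-cycle in $P$ is a block, and $P\cap\operatorname{Sym}(\operatorname{supp} c_i)=\langle c_i\rangle$. So the $p$-cycles in $P$ are the $m(p-1)$ nontrivial powers of the $c_i$.

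Let $V$ be the number of $i$ with $c_i^x\in P$. Then $V>0$ exactly when $P\cap P^x$ contains a $p$-cycle. Since $S_n$ contains $(n)_p/p$ cycles of length $p$,
$$\mathbb E V=\frac{m^2p(p-1)}{(n)_p}=\Big(1-\frac1p+O_p(1/n)\Big)n^{2-p}.$$

Let $Y$ be the number of elements of $P\cap P^x$ that move more than $p$ points. The terms with $k\ge2$ in (3) give $\mathbb EY\le e^\theta-1-\theta=O_p(n^{4-2p})$. Taking products of two of the cycles counted by $V$ shows that $Y\ge\binom V2\ge V-1$. So the indicator of the event $P\cap P^x\ne1$ lies between $V-Y$ and $V+Y$. Take expectations. ∎

The next statement is due to Eberhard [3, Lemma 3 and its proof]. A second application of our Lemma 3 replaces his forest count.

**Proposition 5** (Eberhard). *For $p=2$, we have $|P\cap P^x|\ge 2^W$ and $\mathbb E\big(|P\cap P^x|-2^W\big)=O(1/n)$. In particular, $f(n,2)\to1-e^{-1/2}$.*

*Proof.* By uniqueness of cycle decompositions, $A\cap A^x$ is generated by the $W$ transpositions common to $A$ and $A^x$. So it has order $2^W$.

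The group $P$ permutes the $m$ blocks, with kernel $A$. Apply Lemma 3 to its image in $S_m$. This gives $\lfloor m/2\rfloor$ pairs of blocks such that each $g\in P\setminus A$ moves both blocks of some pair. Hence $P_0,P_1\subseteq A$, and for $k\geq 2$ the number of possible supports of elements of $P_k\setminus A$ is at most
$$\frac m2\cdot\frac{m^{k-2}}{(k-2)!}=\frac{k(k-1)}{2m}\cdot\frac{m^k}{k!}.$$
So the final bound in (1) holds for $P_k\setminus A$ with the extra factor $k(k-1)/(2m)$.

Restrict the sum in (3) to pairs $(g,h)$ with $g\notin A$ or $h\notin A$. This gives
$$\mathbb E\big(|P\cap P^x|-|A\cap A^x|\big)\le 2\sum_{k\ge2}\frac{k(k-1)}{2m}\,\frac{\theta^k}{k!}=\frac{\theta^2e^\theta}{m}.$$
For $p=2$, the number $\theta=8e^2$ is constant, so this is $O(1/n)$. Thus $|P\cap P^x|=2^W$ with probability $1-O(1/n)$, and the limit of $f(n,2)$ follows from Section 3. ∎

Finally, let $N$ be the number of $(P,P)$-double cosets in $S_n$. Theorem 1 weights each double coset by its size, so it does not by itself determine the asymptotics of $N$. The expectation bounds do. For $n=kp$ with $k<p$, part (a) below was obtained in [1, Section 3].

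**Corollary 6.**

*(a) Uniformly for odd $p$, we have $N=(1+O(1/n))\,n!/|P|^2$, and all but a proportion $O(1/n)$ of the double cosets have size $|P|^2$.*

*(b) For $p=2$, we have $N\sim e^{1/2}\,n!/|P|^2$. For each fixed integer $r\ge0$, the proportion of double cosets of size $|P|^2/2^r$ tends to $e^{-1}/r!$.*

*Proof.* Since $|PxP|=|P|^2/|P\cap P^x|$, the number of double cosets of size $|P|^2/d$ is
$$\frac{n!}{|P|^2}\;d\,\Pr\big(|P\cap P^x|=d\big).\tag{5}$$
Summing over $d$ gives $N=\dfrac{n!}{|P|^2}\,\mathbb E|P\cap P^x|$. Part (a) now follows from Theorem 2 and the case $d=1$ of (5).

For $p=2$, (4) and dominated convergence give
$$\mathbb E\,2^W=\sum_{j\ge0}\mu_j\to e^{1/2},\qquad
\Pr(W=r)=\sum_{j\ge r}(-1)^{j-r}\binom jr\mu_j\to\frac{e^{-1/2}}{2^r\,r!}.$$
By Proposition 5, these are also the limits of $\mathbb E|P\cap P^x|$ and $\Pr(|P\cap P^x|=2^r)$ respectively. Part (b) follows from (5) with $d=2^r$. ∎

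The limiting proportions for $r=0$ and $r=1$ are equal. This accounts for the numerical observation in [1] that, for $p=2$, the two largest sizes occur about equally often.
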